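\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A Third Moment Phenomenon for Empirical Processes of Correlated Gaussians and Applications to Multiple Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when Donsker's theorem holds for the coordinates of a Gaussian vector with unit variances and an arbitrary correlation matrix. The answer is a \emph{third moment phenomenon}. The empirical process is asymptotically Gaussian if and only if the third central moment of the sum of squares vanishes on the scale $\sigma_n$ of the process. Equivalently, the largest eigenvalue $\lambda$ of the correlation matrix is $o(\sigma_n)$. The main step is a Dvoretzky--Kiefer--Wolfowitz inequality for every correlation matrix: the uniform deviation of the exceedance counts is at most $C(\sigma_n\sqrt x+\lambda x)$ with probability $1-e^{-x}$. When there are no large clusters of strongly correlated coordinates, we find all limit laws and show that the skewness of a single exceedance count decides the matter, except at the median. As an application, we give a necessary and sufficient condition, in that regime, for asymptotic normality of the false discovery proportion of the Benjamini--Hochberg procedure.
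\end{abstract}

\section{Introduction}

Let $X=(X_1,\dots,X_n)$ be a centered Gaussian vector with unit variances and correlation matrix $\Sigma_n$. Convert each coordinate into a $p$-value, and let $V_n(u)$ count the $p$-values that are at most $u$. In large-scale testing, $V_n(u)$ is the number of false discoveries at threshold $u$, and its sensitivity to correlation has been studied extensively \cite{Owen,Efron07,Efron10,FHG}.

For independent coordinates, Donsker's theorem shows that $(V_n(u)-nu)/\sqrt n$ converges to a Gaussian process, and the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality \cite{DKW} bounds its supremum. Extensions of Donsker's theorem to stationary sequences are classical \cite{DT,CM}. For a general $\Sigma_n$, it is known when the empirical distribution is consistent \cite{AS}, and Delattre and Roquain \cite{DR} gave sufficient conditions for a Gaussian limit. To our knowledge, the two basic questions have remained open:
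\begin{quote}
\emph{For which correlation matrices does Donsker's theorem hold? What is the correct form of the DKW inequality?}
\end{quote}

In this paper we answer both. Our starting point is the third moment phenomenon that Athreya et al.\ \cite{A+} found for monochromatic edges in biased colorings. There, the terms that obstruct normality all enter the third moment with the same sign, so one odd moment detects them. We show that the same mechanism governs the whole process $V_n$.

The results are stated in Section~\ref{sec:main} and applied to multiple testing in Section~\ref{sec:fdp}. Section~\ref{sec:remarks} compares them with earlier work and describes the proofs.

\subsection{Third Moment Phenomenon for the Empirical Process}\label{sec:main}

Write $\Sigma_n=(\rho_{ij})$, and let $\phi$ and $\Phi$ be the standard normal density and distribution function. We treat two cases together:
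\[
P_i=1-\Phi(X_i)\quad\text{(one-sided)},\qquad P_i=2(1-\Phi(|X_i|))\quad\text{(two-sided)}.
\]
Let $V_n(u):=\#\{i:P_i\le u\}$ for $u\in[0,1]$. In the one-sided case, $V_n/n$ is the empirical distribution function of the $X_i$, up to a change of variable. Set
\[
S_q:=\sum_{i,j=1}^n\rho_{ij}^{\,q}\qquad(q\ge1),
\]
except that $S_1:=0$ in the two-sided case. Define
\begin{equation}\label{eq:U}
\sigma_n^2:=S_1+S_2,\qquad U_n(u):=\frac{V_n(u)-nu}{\sigma_n}.
\end{equation}
Let $\lambda=\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Sigma_n$, with $\lambda_k=0$ for $k>n$. Let $s:=\sqrt{S_2}$ be its Frobenius norm, so that $\lambda\le s\le\sigma_n$. We often suppress the dependence on $n$. The letters $c,C$ denote positive absolute constants, and limits are taken as $n\to\infty$.

\paragraph{Arbitrary Correlations:} The first theorem makes no assumption on $\Sigma_n$.

\begin{theorem}\label{thm:donsker}
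For any sequence of correlation matrices $\{\Sigma_n\}$, the following are equivalent:
\begin{itemize}
\item[$(a)$] Every subsequence of $\{U_n\}$ has a further subsequence that converges weakly in $D[0,1]$ to a Gaussian process with continuous paths.
\item[$(b)$] Every subsequential limit of a finite-dimensional distribution of $U_n$ is Gaussian (possibly degenerate).
\item[$(c)$] $\E\big[\big(\sum_{i=1}^n(X_i^2-1)\big)^3\big]=o(\sigma_n^3)$.
\item[$(d)$] $\lambda=o(\sigma_n)$.
\end{itemize}
\end{theorem}

Subsequences appear only because the covariance of $U_n$ need not converge. Under $(d)$, the whole sequence converges whenever each ratio $S_q/\sigma_n^2$ does. The second theorem is a finite-sample bound. It also shows that $\sigma_n$ is always the right normalization.

\begin{theorem}\label{thm:dkw}
For every $n$, every correlation matrix $\Sigma_n$ and every $x\ge1$,
\begin{equation}\label{eq:dkw}
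\PP\Big(\sup_{0\le u\le1}|V_n(u)-nu|>C(\sigma_n\sqrt x+\lambda x)\Big)\le e^{-x}.
\end{equation}
Moreover, $c\,\sigma_n\le\E\sup_u|V_n(u)-nu|\le C\sigma_n$.
\end{theorem}

For independent coordinates this is the DKW inequality, up to constants. The term $\lambda x$ cannot be removed (Example~\ref{ex:equi}).

\paragraph{Correlations without Large Clusters:} Let $\kappa_n$ be the largest eigenvalue of the matrix $(\rho_{ij}^2)$. We can say more under the condition
\begin{equation}\label{eq:S}
\kappa_n=o(\sigma_n).
\end{equation}
This condition is mild. It follows from $(d)$, because $\kappa_n\le\lambda$ (see \eqref{eq:schur}). Splitting the entries according to their size also gives
\[
\kappa_n\le\delta s+\max_i\#\{j:|\rho_{ij}|>\delta\}\qquad\text{for every }\delta>0 .
\]
So \eqref{eq:S} holds if, for each $\delta$, every coordinate has only $o(\sigma_n)$ correlations of size above $\delta$.

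Let $H_q$ be the Hermite polynomials, and expand
\[
\one\{P_i\le u\}=u+\sum_{q\ge1}a_q(u)H_q(X_i).
\]
In the one-sided case, $a_q(u)=\phi(t_u)H_{q-1}(t_u)/q!$ with $t_u:=\Phi^{-1}(1-u)$. In the two-sided case, $t_u:=\Phi^{-1}(1-u/2)$, the even coefficients are twice this expression, and the odd ones vanish.

Let $w_1,\dots,w_n$ be orthonormal eigenvectors corresponding to $\lambda_1,\dots,\lambda_n$. Put $b_{k,n}:=\sqrt{\lambda_k}\langle w_k,\one\rangle/\sigma_n$, with $b_{k,n}:=0$ if $k>n$ or in the two-sided case. By compactness, every subsequence has a further subsequence along which
\begin{equation}\label{eq:params}
S_q/\sigma_n^2\to c_q,\qquad\lambda_k/\sigma_n\to\theta_k,\qquad b_{k,n}\to b_k\qquad\text{for all }q,k\ge1.
\end{equation}
Hence the next theorem describes all limit laws under \eqref{eq:S}.

\begin{theorem}\label{thm:limit}
If \eqref{eq:S} and \eqref{eq:params} hold, then $U_n$ converges weakly in $D[0,1]$ to a continuous version of
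\begin{equation}\label{eq:limit}
U(u):=\sum_{k\ge1}\Big(a_1(u)b_kZ_k+a_2(u)\theta_k(Z_k^2-1)\Big)+\sum_{q\ge1}a_q(u)N_q .
\end{equation}
Here all the $Z_k$ and $N_q$ are independent centered Gaussian variables, with $\Var Z_k=1$ and
\[
\Var N_1=c_1-\sum_kb_k^2,\qquad\Var N_2=2\Big(c_2-\sum_k\theta_k^2\Big),\qquad\Var N_q=q!\,c_q\quad(q\ge3).
\]
\end{theorem}

In this regime the skewness of one count determines the behavior of the entire process.

\begin{theorem}\label{thm:third}
Assume \eqref{eq:S}. Fix $u\in(0,1)$, with $u\ne\frac12$ in the one-sided case, and let $\widehat V_n:=(V_n(u)-nu)/\sqrt{\Var V_n(u)}$. Then conditions $(a)$--$(d)$ of Theorem~\ref{thm:donsker} are equivalent to each of the following:
\begin{itemize}
\item[$(e)$] $\widehat V_n\xrightarrow{D}\cN(0,1)$.
\item[$(f)$] $\E[\widehat V_n^3]\to0$.
\end{itemize}
\end{theorem}

The third moment criterion fails at the excluded level $u=\frac12$, and it can fail without \eqref{eq:S} (Example~\ref{ex:median}).

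\subsection{Asymptotic Properties of the False Discovery Proportion}\label{sec:fdp}

Suppose $N\ge n$ hypotheses are tested. The $p$-values of the $n$ true nulls are $P_1,\dots,P_n$ as above. The remaining $p$-values are arbitrary and may depend on $X$.

Fix $\alpha\in(0,\frac12)$. Let $K$ be the largest $k\in\{0,\dots,N\}$ such that at least $k$ of the $p$-values are at most $\alpha k/N$. The Benjamini--Hochberg procedure \cite{BH} rejects the hypotheses whose $p$-values are at most $T:=\alpha K/N$. Its false discovery proportion is $\mathrm{FDP}:=V_n(T)/\max\{K,1\}$. We make the usual first-order assumption that $T$ has a positive limit (see \cite{GW}).

\begin{corollary}\label{cor:fdp}
Assume \eqref{eq:S}, and suppose that $T$ converges in probability to a constant $u_*>0$. Then
\begin{equation}\label{eq:fdp}
\frac{Nu_*}{\alpha\sigma_n}\Big(\mathrm{FDP}-\frac{\alpha n}N\Big)=U_n(u_*)+o_P(1).
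\end{equation}
In particular,
\[
\frac{Nu_*}{\alpha\sqrt{\Var V_n(u_*)}}\Big(\mathrm{FDP}-\frac{\alpha n}N\Big)\xrightarrow{D}\cN(0,1)
\quad\text{if and only if}\quad\lambda=o(\sigma_n).
\]
\end{corollary}

When the condition fails, \eqref{eq:limit} gives the non-Gaussian limits. They are driven by the leading principal components, which agrees with the principal factor approximation of \cite{FHG}.

\subsection{Remarks and Overview of Proofs}\label{sec:remarks}

\paragraph{Gaussian limits:} The closest earlier result is that of Delattre and Roquain \cite{DR}. In the one-sided case, they prove a functional central limit theorem under the ``vanishing second order'' condition
\begin{equation}\label{eq:DR}
\sum_{i\ne j}\rho_{ij}^2=o\Big(n+\Big|\sum_{i\ne j}\rho_{ij}\Big|\Big),
\end{equation}
together with further rate conditions. Since $\lambda\le1+(\sum_{i\ne j}\rho_{ij}^2)^{1/2}$, condition \eqref{eq:DR} alone implies $(d)$. The converse is false (Example~\ref{ex:cube}).

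Bardet and Surgailis \cite{BS} give sufficient conditions for the normality of a single functional of a Gaussian array. The spectral central limit theorem of \cite{MN} and the recent functional Breuer--Major theorems \cite{MPZ,BenHariz} assume stationarity, and they also concern one fixed function. A third moment theorem for the quadratic variation of certain stationary sequences is due to Neufcourt and Viens \cite{NV}. For the statistic $\sum_iX_i^2$ alone, the eigenvalue criterion is classical. The content of Theorem~\ref{thm:donsker} is that it controls all thresholds at once, including tightness.

\paragraph{Uniform deviations:} For Gaussian vectors, the general inequality of Bobkov and G\"otze \cite{BG} gives
\[
\PP\big(\sup_u|V_n(u)-nu|>nr\big)\le 4r^{-1}\exp(-cnr^3/\lambda).
\]
Since $\sigma_n^2\le2n\lambda$ and the supremum is at most $n$, Theorem~\ref{thm:dkw} replaces the right side by $C\exp(-cnr^2/\lambda)$. It gives more when $\sigma_n^2$ is much smaller than $n\lambda$.

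\paragraph{The proofs:} Two ideas come from \cite{A+}. The first is the sign of the third moment, which appears in \eqref{eq:third} and \eqref{eq:thirdlimit}. Our level $u=\frac12$ plays the role of their balanced coloring. The second is to treat vertices of large and small degree separately. Here the degree of a coordinate is $d_i:=\sum_j\rho_{ij}^2$.

The main new ingredient is Lemma~\ref{lem:split}. We reveal $X$ in continuous time, largest eigenvalues first, and stop each coordinate when half of its variance has been revealed. For exponential moments, the unrevealed parts then behave like independent clusters of sizes about $d_i$. This is a conditional form of the Gaussian Brascamp--Lieb inequality of \cite{CDP}, and its proof follows the stochastic method of \cite{Neveu,Lehec}. We then chain with a truncation that depends on the level, as in Ossiander \cite{Oss}. The revealed parts enter only through smooth functions, which we handle by iterating an inequality of Pisier \cite{Pisier}, in the spirit of \cite{AW}.

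\subsection{Outline of the Paper}

Section~\ref{sec:moments} computes third moments and finite-dimensional limits. Section~\ref{sec:max} proves the maximal inequalities. The four theorems are deduced in Section~\ref{sec:proofs} and the corollary in Section~\ref{sec:fdppf}. Section~\ref{sec:examples} contains the examples.

\section{Third Moments and Finite-Dimensional Limits}\label{sec:moments}

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. We use Schur's theorem \cite[Chapter 5]{HJ}: if $A$ and $B$ are positive semidefinite, then so is the entrywise product $A\circ B$, and $\|A\circ B\|\le\|A\|\max_iB_{ii}$. Thus the matrices $A_q:=(\rho_{ij}^q)$ are positive semidefinite, and
\begin{equation}\label{eq:schur}
\|A_q\|\le\kappa_n\le\lambda\quad\text{and}\quad0\le S_q\le s^2\qquad\text{for }q\ge2 .
\end{equation}

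Realize $X=\sum_k\sqrt{\lambda_k}Z_kw_k$, where $Z=(Z_k)_{k\ge1}$ are independent standard normal variables. Then $X_i=\langle e_i,Z\rangle$ for unit vectors $e_i$ with $\langle e_i,e_j\rangle=\rho_{ij}$. Define $F_q:=\sigma_n^{-1}\sum_iH_q(X_i)$, except that $F_1:=0$ in the two-sided case. The $F_q$ are uncorrelated, and
\begin{equation}\label{eq:F}
\E F_q^2=q!\,\frac{S_q}{\sigma_n^2}\le q!,\qquad F_1=\sum_kb_{k,n}Z_k,\qquad F_2=\sum_k\frac{\lambda_k}{\sigma_n}(Z_k^2-1).
\end{equation}
Also $U_n(u)=\sum_qa_q(u)F_q$. In the same way, Hermite expansion gives, for any $h\in L^2[0,1]$,
\begin{equation}\label{eq:L2}
\Var\sum_ih(P_i)\le\sigma_n^2\int_0^1h^2 .
\end{equation}
(In the two-sided case $h(P_i)$ is an even function of $X_i$, so it has no linear term.)

\subsection{Criterion for Convergence of the Third Moment}

\begin{lemma}\label{lem:third}
We have $\E F_2^4\le60$ and
\begin{equation}\label{eq:third}
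8(\lambda/\sigma_n)^3\le\E F_2^3\le8\lambda/\sigma_n .
\end{equation}
Moreover, for $u$ as in Theorem~\ref{thm:third}, we have $a_2(u)\neq0$, and there is $c(u)>0$ such that $c(u)\le\Var U_n(u)\le1$ for all $n$ and $\Sigma_n$.
\end{lemma}

\begin{proof}
The second, third and fourth cumulants of $Z_k^2-1$ are $2$, $8$ and $48$. Since $\sum_k\lambda_k^2\le\sigma_n^2$, the representation \eqref{eq:F} gives $\E F_2^4\le12+48$. It also gives $\E F_2^3=8\sum_k\lambda_k^3/\sigma_n^3$. All terms of this sum are nonnegative, and \eqref{eq:third} follows.

The bound $\Var U_n(u)\le1$ follows from \eqref{eq:L2}. For the lower bound,
\[
\Var U_n(u)\ge\big(a_1(u)^2S_1+2a_2(u)^2S_2\big)/\sigma_n^2 .
\]
Here $a_2(u)$ is a positive multiple of $t_u\phi(t_u)\ne0$. In the one-sided case $a_1(u)=\phi(t_u)>0$, and in the two-sided case $S_1=0$.
\end{proof}

\subsection{Convergence of the Finite-Dimensional Distributions}

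\begin{lemma}\label{lem:fidi}
Under \eqref{eq:S} and \eqref{eq:params}, the finite-dimensional distributions of $U_n$ converge to those of the process $U$ in \eqref{eq:limit}. Furthermore,
\begin{equation}\label{eq:thirdlimit}
\E[U(u)^3]=a_2(u)\sum_{k\ge1}\theta_k\big(6a_1(u)^2b_k^2+8a_2(u)^2\theta_k^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We use the multivariate fourth moment theorem \cite{NuP,PT}, in the form of \cite[Theorems 5.2.7 and 6.2.3]{NP}. It states that a vector of multiple Wiener--It\^o integrals of fixed orders converges to a Gaussian vector if its covariance matrix converges and each kernel $f$, of order $q$, satisfies $\|f\otimes_rf\|\to0$ for $1\le r<q$.

For $q\ge3$, the kernel of $F_q$ is $f=\sigma_n^{-1}\sum_ie_i^{\otimes q}$, and
\[
\sigma_n^4\|f\otimes_rf\|^2=\Tr\big((A_rA_{q-r})^2\big)\le\|A_r\|\,\|A_{q-r}\|\Tr(A_rA_{q-r})\le\lambda\kappa_ns^2 .
\]
The last step uses \eqref{eq:schur}, the identity $\Tr(A_rA_{q-r})=S_q$, and $\max\{r,q-r\}\ge2$. Hence $\|f\otimes_rf\|^2\le\kappa_n/\sigma_n\to0$.

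By Fatou's lemma, $(b_k)$ and $(\theta_k)$ are square summable. Choose $k_n\to\infty$ so slowly that
\[
\sum_{k\le k_n}\big((b_{k,n}-b_k)^2+(\lambda_k/\sigma_n-\theta_k)^2\big)\to0 .
\]
Let $F_1'$ and $F_2'$ be the parts of the sums in \eqref{eq:F} with $k>k_n$. Then, up to errors that vanish in $L^2$,
\[
F_1=\sum_{k\ge1}b_kZ_k+F_1',\qquad F_2=\sum_{k\ge1}\theta_k(Z_k^2-1)+F_2' .
\]
The variances of $F_1'$ and $F_2'$ converge to those of $N_1$ and $N_2$. The contraction of the kernel of $F_2'$ has squared norm $\sum_{k>k_n}(\lambda_k/\sigma_n)^4\le1/k_n$.

Fix $k$ and $q$. For large $n$, the vector $(Z_1,\dots,Z_k,F_1',F_2',F_3,\dots,F_q)$ has uncorrelated entries. It therefore converges in law to $(Z_1,\dots,Z_k,N_1,\dots,N_q)$. The terms of $U_n(u)$ with larger indices are small in $L^2$, uniformly in $n$, by \eqref{eq:F} and $\sum_qq!\,a_q(u)^2\le1$. This proves the convergence.

Finally, \eqref{eq:thirdlimit} follows from independence and the identity $\E(bZ_1+\theta(Z_1^2-1))^3=6b^2\theta+8\theta^3$.
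\end{proof}

\section{Maximal Inequalities}\label{sec:max}

In this section we bound the empirical process with its linear part removed:
\[
R(t):=\sum_{i=1}^n\big(\one\{X_i\ge t\}-(1-\Phi(t))-\phi(t)X_i\big),\qquad t\in\R .
\]
It is convenient to measure thresholds by $\zeta(t):=\frac12-\frac1\pi\arctan t\in(0,1)$. For a function $f$ on $\R$ and an integer $m\ge0$, let
\[
\omega_m(f):=\sup\{|f(t)-f(t')|:|\zeta(t)-\zeta(t')|\le2^{-m}\}.
\]

\begin{prop}\label{prop:max}
For every correlation matrix, every $p\ge2$ and every integer $m\ge0$,
\begin{align}
\big\|\sup_t|R(t)|\big\|_p&\le C(s\sqrt p+\lambda p),\label{eq:max}\\
\|\omega_m(R)\|_2&\le C(m+1)2^{-m/2}s+2^m\kappa_n.\label{eq:mod}
\end{align}
\end{prop}

\subsection{Preliminaries for the Proof of Proposition~\ref{prop:max}}

The degrees $d_i=\sum_j\rho_{ij}^2=(\Sigma_n^2)_{ii}$ satisfy $1\le d_i\le\lambda$ and $\sum_id_i=s^2$. We write $\preceq$ for the positive semidefinite order.

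\begin{lemma}\label{lem:split}
On a suitable probability space, $X=Y+W$, where $(Y,W)$ is a centered Gaussian vector with the following properties.
\begin{itemize}
\item[$(i)$] For each $i$, the variables $Y_i$ and $W_i$ are independent and have law $\cN(0,\frac12)$.
\item[$(ii)$] $\Cov(W)\preceq\diag(d_1,\dots,d_n)$. The matrix $\Gamma:=\Cov(Y)$ satisfies $\|\Gamma\|\le4\lambda$ and $\|\Gamma\|_F\le4s$.
\item[$(iii)$] For all bounded measurable functions $g_1,\dots,g_n$,
\[
\E\exp\Big(\sum_{i=1}^n\Big\{g_i(X_i)-\frac1{8d_i}\log\E\big[e^{8d_ig_i(X_i)}\,\big|\,Y_i\big]\Big\}\Big)\le1 .
\]
\end{itemize}
\end{lemma}

The vectors $Y$ and $W$ are in general not independent. The lemma is proved in Section~\ref{sec:splitpf}.

Let $\psi_t(y):=\Phi(\sqrt2(y-t))$, so that $\psi_t(Y_i)=\PP(X_i\ge t\mid Y_i)$. Then $\E\psi_t(Y_i)=1-\Phi(t)$ and $\E\psi_t'(Y_i)=\phi(t)$. We decompose $R=R_1+R_2+R_3$, where
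\begin{align*}
R_1(t)&:=\sum_i\big(\one\{X_i\ge t\}-\psi_t(Y_i)\big),\\
R_2(t)&:=\sum_i\big(\psi_t(Y_i)-(1-\Phi(t))-\phi(t)Y_i\big),\\
R_3(t)&:=-\phi(t)\sum_iW_i .
\end{align*}
We will show that $R_1$ satisfies \eqref{eq:max} and \eqref{eq:mod}, and that $R_2$ and $R_3$ satisfy them without the term $2^m\kappa_n$.

We use two standard Gaussian inequalities. First, if $Q$ is positive semidefinite and $p\ge1$, then Gaussian concentration for $|Q^{1/2}Y|$ gives
\begin{equation}\label{eq:quad}
\|Y^\top QY\|_p\le C\big(\Tr(Q\Gamma)+p\|Q\|\,\|\Gamma\|\big).
\end{equation}
Second, let $F$ be a Lipschitz $C^1$ map from $\R^n$ to a Banach space, and let $Y'$ be an independent copy of $Y$. Pisier's inequality \cite[Theorem 2.2]{Pisier} states that, for $p\ge1$,
\begin{equation}\label{eq:pisier}
\|F(Y)-\E F(Y)\|_p\le\tfrac\pi2\,\|DF(Y)Y'\|_p .
\end{equation}

\subsection{The Smooth Terms}

By Lemma~\ref{lem:split}$(ii)$, the sum $\sum_iW_i$ is Gaussian with variance at most $s^2$. The function $\phi$ is bounded and is Lipschitz as a function of $\zeta$. This proves both bounds for $R_3$.

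We regard $R_2$ as an element of the Sobolev space $\mathcal H=H^1(\R)$, whose norm dominates the supremum norm. Let $\Psi(y)\in\mathcal H$ be the function $t\mapsto\psi_t(y)-\psi_t(0)$. The derivatives $\Psi'(y)$ and $\Psi''(y)$ are translates of fixed Schwartz functions, so their norms do not depend on $y$. We have
\[
R_2=\sum_i\big(\Psi(Y_i)-\E\Psi(Y_i)-Y_i\,\E\Psi'(Y_i)\big).
\]
Let $Y'$ and $Y''$ be independent copies of $Y$. Apply \eqref{eq:pisier}, and then apply it again conditionally on $Y'$. In $L^p(\mathcal H)$, this gives
\[
\|R_2\|_p\le\frac\pi2\Big\|\sum_i\big(\Psi'(Y_i)-\E\Psi'(Y_i)\big)Y_i'\Big\|_p\le\frac{\pi^2}4\Big\|\sum_i\Psi''(Y_i)Y_i'Y_i''\Big\|_p .
\]
Given $Y$ and $Y''$, the last sum is a centered Gaussian element of $\mathcal H$. Its expected squared norm is $Y''^\top QY''$, where
\[
Q_{ij}:=\langle\Psi''(Y_i),\Psi''(Y_j)\rangle_{\mathcal H}\,\Gamma_{ij}.
\]
Its conditional $L^p$ norm is therefore at most $(p\,Y''^\top QY'')^{1/2}$. By Schur's theorem, $Q$ is positive semidefinite and $\|Q\|\le C\|\Gamma\|$. Also $\Tr(Q\Gamma)\le C\|\Gamma\|_F^2$. Applying \eqref{eq:quad} to $Y''$ conditionally on $Y$, we obtain
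\[
\|R_2\|_p\le C(\sqrt p\,\|\Gamma\|_F+p\|\Gamma\|)\le C(s\sqrt p+\lambda p).
\]

For the modulus of continuity, write $R_2'(t)=\sum_ir_t(Y_i)$. Here $r_t$ is $\partial_t\psi_t$ minus its orthogonal projection onto the affine functions in $L^2(\cN(0,\frac12))$. Since $Y_i$ and $Y_j$ have correlation $2\Gamma_{ij}$, Hermite expansion gives
\[
\E R_2'(t)^2\le4\|\Gamma\|_F^2\,\E\big(\partial_t\psi_t(Y_1)\big)^2\le Cs^2\,\E|\partial_t\psi_t(Y_1)|=Cs^2\phi(t).
\]
By the Cauchy--Schwarz inequality,
\[
\E\,\omega_m(R_2)^2\le\pi2^{-m}\int_\R\E R_2'(t)^2(1+t^2)\,dt\le C2^{-m}s^2 .
\]
This proves both bounds for $R_2$.

\subsection{The Rough Term}

Let $\xi_i:=\zeta(X_i)$. Given $Y_i$, the density of $\xi_i$ at the point $\zeta(x)$ is $\sqrt\pi(1+x^2)e^{-(x-Y_i)^2}$. So there is an absolute constant $C_0$ such that, for every interval $I\subseteq[0,1]$,
\begin{equation}\label{eq:q}
q_i(I):=\PP(\xi_i\in I\mid Y_i)\le C_0|I|(1+Y_i^2).
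\end{equation}
For $J\subseteq\{1,\dots,n\}$, let
\[
\Delta_J(I):=\sum_{i\in J}\big(\one\{\xi_i\in I\}-q_i(I)\big),
\]
and omit the subscript when $J$ is the whole index set. Then $R_1(t)=\Delta((0,\zeta(t)])$.

Fix $p\ge2$ and a parameter $\tau>0$. For $k\ge0$, define
\[
J_k:=\{i:d_i\le\tau2^{-k/2}\},\qquad \varepsilon_k:=2^{-k/2}\Big(\frac{s^2}\tau+\lambda p+\tau(k+p)\Big).
\]
The sets $J_k$ decrease and are eventually empty. Let $D:=\sum_{i\in J_0}d_i(1+Y_i^2)$. By \eqref{eq:quad},
\begin{equation}\label{eq:D}
\|D\|_p\le C(s^2+p\tau\lambda).
\end{equation}
Let $\mathcal D_k$ be the family of the $2^k$ intervals $(j2^{-k},(j+1)2^{-k}]$ in $[0,1]$.

\begin{lemma}\label{lem:level}
For every $J\subseteq J_k$, we have $\big\|\max_{I\in\mathcal D_k}|\Delta_J(I)|\big\|_p\le C\varepsilon_k$.
\end{lemma}

\begin{proof}
Let $\eta:=2^{k/2}/(8\tau)$, so that $8d_i\eta\le1$ for $i\in J$. Fix $I\in\mathcal D_k$. Take $g_i(x)=\pm\eta\one\{\zeta(x)\in I\}$ for $i\in J$, and $g_i=0$ otherwise. Since $e^y-1\le y+y^2$ for $|y|\le1$, we have for $i\in J$
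\[
\frac1{8d_i}\log\E\big[e^{8d_ig_i(X_i)}\,\big|\,Y_i\big]\le q_i(I)\,\frac{e^{\pm8d_i\eta}-1}{8d_i}\le\pm\eta\,q_i(I)+8\eta^2d_i\,q_i(I).
\]
By Lemma~\ref{lem:split}$(iii)$ and \eqref{eq:q}, the variable
\[
\Lambda:=\sum_{I\in\mathcal D_k}\sum_\pm\exp\big(\pm\eta\Delta_J(I)-8C_0\eta^22^{-k}D\big)
\]
has mean at most $2^{k+1}$. Hence $\PP(\log\Lambda>k+1+y)\le e^{-y}$ for $y\ge0$, and so $\|\log^+\Lambda\|_p\le k+1+p$. The definition of $\Lambda$ gives
\[
\max_{I\in\mathcal D_k}|\Delta_J(I)|\le2^{-k/2}\big(C_0D/\tau+8\tau\log^+\Lambda\big).
\]
The lemma now follows from \eqref{eq:D}.
\end{proof}

We now chain, stopping each coordinate at the level determined by its degree. For $y\in[0,1)$, let $y_k:=2^{-k}\lfloor2^ky\rfloor$, and let $J_k':=J_k\setminus J_{k+1}$. For each $m\ge0$,
\begin{equation}\label{eq:chain}
\Delta_{J_m}((y_m,y])=\sum_{k>m}\Delta_{J_k}((y_{k-1},y_k])+\sum_{k\ge m}\Delta_{J_k'}((y_k,y]).
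\end{equation}
Indeed, for an index in $J_\ell'$, the first sum covers $(y_m,y_\ell]$ and the second covers $(y_\ell,y]$.

In the first sum, each interval is empty or belongs to $\mathcal D_k$. In the second sum, $(y_k,y]$ lies in some $I\in\mathcal D_k$, and monotonicity gives
\[
|\Delta_{J_k'}((y_k,y])|\le|\Delta_{J_k'}(I)|+\sum_{i\in J_k'}q_i(I)\le|\Delta_{J_k'}(I)|+2C_0\,2^{-k/2}D/\tau .
\]
The last step uses \eqref{eq:q} and the bound $d_i>\tau2^{-(k+1)/2}$ on $J_k'$. By Lemma~\ref{lem:level} and \eqref{eq:D}, the supremum over $y$ of the absolute value of \eqref{eq:chain} has $L^p$ norm at most $C\sum_{k\ge m}\varepsilon_k\le C\varepsilon_m$.

If $0\le y'-y\le2^{-m}$, then $(y_m,y'_m]$ is empty or belongs to $\mathcal D_m$, so Lemma~\ref{lem:level} applies to it. Each index outside $J_m$ contributes at most $1$ to $|\Delta(I)|$. Therefore
\begin{equation}\label{eq:rough}
\Big\|\sup_{0\le y'-y\le2^{-m}}|\Delta((y,y'])|\Big\|_p\le|J_m^c|+C\varepsilon_m .
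\end{equation}

To prove \eqref{eq:max} for $R_1$, take $m=0$ and $\tau=s/\sqrt p$. Then $|J_0^c|\le s^2/\tau=s\sqrt p$ and $\varepsilon_0=2s\sqrt p+\lambda p$.

To prove \eqref{eq:mod}, take $p=2$ and $\tau=s$. Then $\varepsilon_m\le C(m+1)2^{-m/2}s$. Let $v$ be the indicator vector of $J_m^c$. Since $A_2$ is positive semidefinite,
\[
|J_m^c|\,s2^{-m/2}\le\sum_{i\in J_m^c}d_i=v^\top A_2\one\le(v^\top A_2v)^{1/2}(\one^\top A_2\one)^{1/2}\le(\kappa_n|J_m^c|)^{1/2}s .
\]
Thus $|J_m^c|\le2^m\kappa_n$. This completes the proof of Proposition~\ref{prop:max}, given Lemma~\ref{lem:split}.\qed

\subsection{Proof of Lemma~\ref{lem:split}}\label{sec:splitpf}

For $r\in[0,\lambda]$, let $\Pi_r$ be the orthogonal projection onto the span of the $w_k$ with $\lambda_k>\lambda-r$. These projections increase with $r$, and $\int_0^\lambda\Pi_r\,dr=\Sigma_n$. Let $B$ be a standard Brownian motion in $\R^n$, with filtration $(\mathcal F_r)$. Set
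\[
M(r):=\int_0^r\Pi_{r'}\,dB_{r'},\qquad X:=M(\lambda).
\]
Then $X$ has covariance $\Sigma_n$. The variance of $M_i(r)$ is
\[
\nu_i(r):=\sum_kw_k(i)^2(\lambda_k-\lambda+r)_+ .
\]
This function is convex and nondecreasing, with derivative $(\Pi_r)_{ii}$ almost everywhere. It satisfies $\nu_i(0)=0$, $\nu_i(\lambda)=1$ and $\int_0^\lambda\nu_i=d_i/2$.

Define $r_i'<r_i$ by $\nu_i(r_i')=\frac14$ and $\nu_i(r_i)=\frac12$. The value of the integral gives $\lambda-r_i\le d_i$ and $\lambda-r_i'\le2d_i$. By convexity,
\begin{equation}\label{eq:slope}
(\Pi_r)_{ii}\ge\frac{1/4}{r_i-r_i'}\ge\frac1{8d_i}\qquad\text{for }r>r_i .
\end{equation}
Put $Y_i:=M_i(r_i)$ and $W_i:=X_i-Y_i$. Property $(i)$ is immediate.

For $(ii)$, take $z\in\R^n$ and let $z(r):=(z_i\one\{r>r_i\})_{i\le n}$. Then
\[
\Var\langle z,W\rangle=\int_0^\lambda|\Pi_rz(r)|^2\,dr\le\sum_iz_i^2(\lambda-r_i)\le\sum_id_iz_i^2 .
\]
So $\Gamma':=\Cov(W)\preceq\diag(d_i)$. It follows that $\|\Gamma'\|\le\lambda$ and $\|\Gamma'\|_F^2\le\Tr(\Gamma'\diag(d_i))=s^2/2$. Since $Y=X-W$, we have $\Gamma\preceq2\Sigma_n+2\Gamma'$. Both norms are monotone on positive semidefinite matrices, which gives the bounds on $\Gamma$.

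For $(iii)$, let $\gamma_i:=8d_i$ and $L_i(r):=\E[e^{\gamma_ig_i(X_i)}\mid\mathcal F_r]$. This martingale is bounded above and below by positive constants, and it is a function of $r$ and $M_i(r)$. In particular, $L_i(r_i)=\E[e^{\gamma_ig_i(X_i)}\mid Y_i]$.

The process $M_i$ is a deterministic time change of a Brownian motion. By martingale representation, $dL_i=\gamma_i\beta_iL_i\,dM_i$ on $[r_i,\lambda]$ for a predictable process $\beta_i$. We set $\beta_i(r):=0$ for $r\le r_i$. By It\^o's formula, the exponent in $(iii)$ equals
\[
\sum_i\frac1{\gamma_i}\log\frac{L_i(\lambda)}{L_i(r_i)}=\int_0^\lambda\langle\Pi_r\beta,dB_r\rangle-\frac12\int_0^\lambda\sum_i\gamma_i(\Pi_r)_{ii}\,\beta_i^2\,dr .
\]
By \eqref{eq:slope}, the last integrand is at least $|\beta|^2\ge|\Pi_r\beta|^2$. The exponential in $(iii)$ is therefore at most the stochastic exponential of $\int\langle\Pi_r\beta,dB_r\rangle$ at time $\lambda$. That is a nonnegative local martingale started at $1$, so its mean is at most $1$.\qed

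\section{Proof of Theorems~\ref{thm:donsker}--\ref{thm:third}}\label{sec:proofs}

Let $R^-$ be the process $R$ built from $-X$, which has the same law as $R$. Almost surely, for all $u\in(0,1)$,
\begin{equation}\label{eq:VR}
V_n(u)-nu=
\begin{cases}
\phi(t_u)\sum_iX_i+R(t_u)&\text{(one-sided)},\\
R(t_u)+R^-(t_u)&\text{(two-sided)}.
\end{cases}
\end{equation}
The left side vanishes at $u=0$ and $u=1$. In the one-sided case, $\sum_iX_i$ is Gaussian with variance $S_1\le\sigma_n^2$. We begin with Theorem~\ref{thm:dkw}, since the other proofs rely on it.

\begin{proof}[Proof of Theorem~\ref{thm:dkw}]
By \eqref{eq:VR} and \eqref{eq:max}, for all $p\ge2$,
\begin{equation}\label{eq:moments}
\big\|\sup_u|V_n(u)-nu|\big\|_p\le C(\sigma_n\sqrt p+\lambda p).
\end{equation}
Markov's inequality with $p=2x$ gives \eqref{eq:dkw}. Taking $p=2$ gives the upper bound on the mean.

For the lower bound, let $\xi:=U_n(\frac14)$. Then $\|\xi\|_2\ge c$ by Lemma~\ref{lem:third}, and $\|\xi\|_4\le C$ by \eqref{eq:moments}. H\"older's inequality gives $\|\xi\|_1\ge\|\xi\|_2^3/\|\xi\|_4^2\ge c$.
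\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The maps $u\mapsto\zeta(t_u)$ and $u\mapsto\phi(t_u)$ extend continuously to $[0,1]$. Combine \eqref{eq:VR} with \eqref{eq:mod}, letting first $n\to\infty$ and then $m\to\infty$. Under \eqref{eq:S} this yields
\begin{equation}\label{eq:equi}
\lim_{\delta\to0}\limsup_{n\to\infty}\Big\|\sup_{|u-u'|\le\delta}|U_n(u)-U_n(u')|\Big\|_2=0 .
\end{equation}
Since $U_n(0)=0$, the sequence $\{U_n\}$ is tight in $D[0,1]$ and all its limits are continuous \cite[Theorem 15.5]{Bill}. Lemma~\ref{lem:fidi} identifies the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:donsker}]
Conditions $(c)$ and $(d)$ are equivalent by \eqref{eq:third}.

Assume $(d)$. Then \eqref{eq:S} holds by \eqref{eq:schur}. Along any subsequence satisfying \eqref{eq:params}, all the $\theta_k$ vanish, so the process \eqref{eq:limit} is Gaussian. Thus $(a)$ follows from Theorem~\ref{thm:limit}. Clearly $(a)$ implies $(b)$.

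Assume $(b)$. In both cases $X_i^2-1=h(P_i)$ for some $h\in L^2[0,1]$. Approximate $h$ by step functions and apply \eqref{eq:L2}. This shows that for each $\delta>0$ there is a fixed linear combination of finitely many values of $U_n$ whose $L^2$ distance from $F_2$ is at most $\delta$ for all $n$. Weak limits of Gaussian laws are Gaussian, so every subsequential limit of $F_2$ is Gaussian. Since $\E F_2=0$ and $\E F_2^4\le60$, it follows that $\E F_2^3\to0$. This is $(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
By Lemma~\ref{lem:third} and \eqref{eq:moments}, the variance of $U_n(u)$ is bounded away from $0$ and $\infty$, and its fourth moment is bounded. So the first three moments converge along every weakly convergent subsequence. Hence $(a)$ implies $(e)$, and $(e)$ implies $(f)$.

Suppose that $(d)$ fails. Pass to a subsequence along which \eqref{eq:params} holds with $\theta_1>0$. Every term of the sum in \eqref{eq:thirdlimit} is nonnegative, so
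\[
\lim\big|\E[U_n(u)^3]\big|\ge8|a_2(u)|^3\theta_1^3>0 .
\]
Thus $(f)$ fails.
\end{proof}

\section{Proof of Corollary~\ref{cor:fdp}}\label{sec:fdppf}

Since $T\to u_*>0$ in probability, we have $K\ge1$ with probability tending to one. On this event $K=NT/\alpha$, and therefore
\[
\mathrm{FDP}-\frac{\alpha n}N=\frac{\alpha}{NT}\big(V_n(T)-nT\big)=\frac{\alpha\sigma_n}{NT}\,U_n(T).
\]
The estimate \eqref{eq:equi} uses only \eqref{eq:S}, and it gives $U_n(T)=U_n(u_*)+o_P(1)$. As $U_n(u_*)$ is bounded in $L^2$, this proves \eqref{eq:fdp}.

Finally, $u_*\le\alpha<\frac12$. The second assertion therefore follows from \eqref{eq:fdp}, Lemma~\ref{lem:third} and Theorem~\ref{thm:third}.\qed

\section{Examples}\label{sec:examples}

The first example shows that one-sided and two-sided tests have different thresholds, and that the second term in \eqref{eq:dkw} is needed.

\begin{example}[Equal correlations]\label{ex:equi}\rm
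Let $\rho_{ij}=\epsilon_n\ge0$ for all $i\ne j$, so that $\lambda=1+(n-1)\epsilon_n$. Condition $(d)$ is equivalent to $\epsilon_n\to0$ in the one-sided case, and to $\epsilon_n\sqrt n\to0$ in the two-sided case.

Consider the two-sided case with $\epsilon_n=n^{-1/2}$. Then $\kappa_n\le2$ and $\sigma_n^2=2n-1$. Theorem~\ref{thm:limit} gives the limit
\[
\frac1{\sqrt2}\Big(B^\circ(u)+t_u\phi(t_u)(Z_1^2-1)\Big),
\]
where $B^\circ$ is a Brownian bridge independent of $Z_1$. This limit does not have sub-Gaussian tails. Hence \eqref{eq:dkw} is false without the term $\lambda x$.
\end{example}

The next example has a Gaussian limit that comes entirely from the second Hermite term, which \eqref{eq:DR} requires to be negligible off the diagonal.

\begin{example}[Beyond vanishing second order]\label{ex:cube}\rm
Let $n=2^d$ with $d\to\infty$. Index the coordinates by $z\in\{\pm1\}^d$, and let $X_z=d^{-1/2}\sum_{k\le d}z_kZ_k$. Then $S_1=0$, $S_2=n^2/d$ and $\lambda=n/d$. So \eqref{eq:DR} fails, while $\lambda/\sigma_n=d^{-1/2}\to0$.

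For $q\ge3$ we have $S_q\le3n^2/d^2$. Hence $U_n$ converges to the Gaussian process $\sqrt2\,a_2(u)Z_1$.
\end{example}

The last example concerns the two hypotheses of Theorem~\ref{thm:third}.

\begin{example}[Failure of the third moment condition for a single count]\label{ex:median}\rm
In the one-sided case, $V_n(\frac12)$ is symmetric about $n/2$, so its third central moment is zero for every $\Sigma_n$. Take $n$ even, $\epsilon=n^{-1/2}$, and
\[
X_i=(-1)^i\sqrt\epsilon\,Z_0+\sqrt{1-\epsilon}\,Z_i,
\]
with $Z_0,\dots,Z_n$ independent standard normal variables. Then \eqref{eq:S} holds, but $\lambda/\sigma_n\to1/\sqrt3$. So $(f)$ holds at $u=\frac12$ and $(a)$ fails.

In the two-sided case, take $X_1=\dots=X_n$, which violates \eqref{eq:S}. Then $V_n(\frac12)/n$ is a fair Bernoulli variable. So $(f)$ holds and $(e)$ fails.
\end{example}

\end{document}
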